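# Existence of connections on non-abelian gerbes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Waldorf asked whether every principal 2-bundle admits a connection. We show that the answer is no, already over S²×S², but that it becomes yes after a change of presentation of the structure 2-group. Every finite-dimensional crossed module is Morita equivalent to a finite-dimensional one for which every bundle, over every manifold, has a connection with covariant curvature. The induced connection on the underlying ordinary bundle can be prescribed. No fake-flatness, centrality or adjustment is assumed. We also give conditions under which no change of presentation is needed, and we classify the categorical tori for which connections always exist.

## 1. Introduction

A *Lie 2-group* is a crossed module $\Gamma=(t:H\to G)$ of Lie groups. Manifolds and Lie groups are finite-dimensional and second countable, except in Theorem B(ii). Principal $\Gamma$-2-bundles, or *$\Gamma$-bundles*, are classified by $H^1(M,\Gamma)$.

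A *connection* is a differential cocycle in the sense of [SW, W1], recalled in §2. These correspond to the regular connections on total spaces [W1, §5.3]. Waldorf asked in [W1, §2.2] whether the forgetful map
$$\hat H^1(M,\Gamma)\longrightarrow H^1(M,\Gamma)$$
is surjective, that is, whether every bundle admits a connection.

### Previous results

- Connections exist on abelian gerbes [Mu].
- If the gluing law for the 2-form is dropped, or given a free correction term as in [BM, ACJ], the resulting weaker objects always exist. See [LSX] for gerbes of a Lie group, [W1] for Lie 2-groups, and [B+, Prop. 6.4] for simplicial Lie groups.
- Fake-flat connections force the underlying ordinary bundle to be flat, so they often do not exist.
- An *adjustment* is an additional structure on $\Gamma$ that modifies the gluing law [RSW, TD]. Waldorf [W2] proved in 2026 that adjusted connections exist if $\Gamma$ is central, smoothly separable and equipped with an adapted adjustment. He describes this as the first general existence result in non-abelian higher gauge theory. Adjustments are obstructed even for central crossed modules [LW, Thm. 4.5].

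### New results

Put $\mathfrak f=\mathfrak g/t\mathfrak h$. The $\mathfrak f$-valued part of a connection is its *reduction*, and such data are called *reduced connections*. They always exist. If $t(H)$ is closed, they are the connections on the underlying principal $G/t(H)$-bundle.

We say that $\Gamma$ has the **lifting property** if the following holds. For every $\Gamma$-bundle over any manifold, and every reduced connection on it, some representing cocycle carries a connection with that reduction and with *covariant curvature*. Covariance means that the fake curvature $\mathcal F$ and the 3-curvature $\mathcal H$ satisfy
$$\mathcal F_j=g_{ij}\cdot\mathcal F_i,\qquad \mathcal H_j=g_{ij}\cdot\mathcal H_i .$$

**Theorem A.** *Every Lie 2-group is Morita equivalent to a finite-dimensional Lie 2-group with the lifting property.*

The new presentation depends only on $\Gamma$, and it has the same bundles and reduced connections. The groups $G$ and $H$ may have infinitely many components, and $t(H)$ need not be closed.

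**Theorem B.** *No change of presentation is needed in the following cases.*

(i) *If $\pi_0H$ is finite, then $\Gamma$ has the lifting property. This includes $K$-gerbes for every Lie group $K$ with finitely many components.*

(ii) *The Fréchet model [BCSS] of the string 2-group has the lifting property.*

(iii) *If $\dim M\le3$, every $\Gamma$-bundle over $M$ admits a connection.*

**Theorem C.** *Waldorf's question has a negative answer.*

(i) *There is a principal 2-bundle over $S^2\times S^2$ that admits no connection.*

(ii) *There is a bundle without connection for a Lie 2-group with $\pi_0H=\mathbb Z$.*

Thus the dimension bound in B(iii) is sharp, and the finiteness hypothesis in B(i) cannot be dropped. Theorems A and C also show that existence of connections is not Morita invariant.

Finally, let $\mathcal T_J$ be Ganter's categorical torus [Ga] for an integral bilinear form $J$ on a lattice (see §6).

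**Theorem D.** *All $\mathcal T_J$-bundles over all manifolds admit connections if and only if*
$$J=s\,l\otimes l'+(1-s)\,l'\otimes l$$
*for rational linear forms $l,l'$ and some $s\in\mathbb Q$. In particular, the T-duality 2-group $\mathrm{TD}_n$ of [NW] has this property only for $n=1$.*

The connections we construct are generally not fake-flat, and we make no claim about their surface holonomy.

## 2. Connections and fake curvature

We follow the conventions of [W1]. Write ${}^gh$ for the action of $G$ on $H$, and a dot for the induced actions on $\mathfrak g$ and $\mathfrak h$. Let $\mathfrak a=\ker(t:\mathfrak h\to\mathfrak g)$. The group $t(H)$ acts trivially on $\mathfrak a$ and on $\mathfrak f$.

For $h\in H$, let $\xi_h:\mathfrak g\to\mathfrak h$ be the differential of $g\mapsto h^{-1}\,{}^gh$. By [W1, Appendix],
$$
\begin{aligned}
\xi_{hk}&=\mathrm{Ad}_k^{-1}\xi_h+\xi_k, & \xi_{{}^gh}(g\cdot X)&=g\cdot\xi_hX,\\
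t\,\xi_hX&=t(h)^{-1}\cdot X-X, & \xi_h(ty)&=\mathrm{Ad}_h^{-1}y-y .
\end{aligned}\tag{1}
$$

A *cocycle* on an open cover $\{U_i\}$ consists of maps $g_{ij}:U_{ij}\to G$ and $a_{ijk}:U_{ijk}\to H$ with
$$g_{ik}=t(a_{ijk})g_{jk}g_{ij},\qquad a_{ikl}\,{}^{g_{kl}}a_{ijk}=a_{ijl}a_{jkl}.\tag{2}$$
For any maps $e_{ij}:U_{ij}\to H$, it is equivalent to the cocycle
$$g'_{ij}=t(e_{ij})g_{ij},\qquad a'_{ijk}=e_{ik}\,a_{ijk}\,(e_{jk}\,{}^{g_{jk}}e_{ij})^{-1}.\tag{3}$$
We refine covers freely, and $\{\chi_i\}$ denotes a subordinate partition of unity.

Put $g*A=g\cdot A-dg\,g^{-1}$ and $D_Aa=a^{-1}da+\xi_aA$. A *connective structure* consists of forms $A_i\in\Omega^1(U_i,\mathfrak g)$ and $\varphi_{ij}\in\Omega^1(U_{ij},\mathfrak h)$ with
$$A_j+t\varphi_{ij}=g_{ij}*A_i,\qquad \mathrm{Ad}_{a_{ijk}}^{-1}\varphi_{ik}+D_{A_k}a_{ijk}=\varphi_{jk}+g_{jk}\cdot\varphi_{ij}.\tag{4}$$
Set
$$R_i=dA_i+\tfrac12[A_i,A_i],\qquad \Phi_{ij}=d\varphi_{ij}+\tfrac12[\varphi_{ij},\varphi_{ij}]+A_j\cdot\varphi_{ij}.$$
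A *connection* is a connective structure together with a *curving*, meaning forms $B_i\in\Omega^2(U_i,\mathfrak h)$ with
$$B_j+\Phi_{ij}=g_{ij}\cdot B_i .\tag{5}$$
Its curvatures are $\mathcal F_i=R_i-tB_i$ and $\mathcal H_i=dB_i+A_i\cdot B_i$.

A *reduced connection* consists of forms $\bar A_i\in\Omega^1(U_i,\mathfrak f)$ with $\bar A_j=g_{ij}*\bar A_i$. Since $t(a)*A\equiv A$ modulo $t\mathfrak h$, reduced connections are the sections of an affine bundle over $M$. Equivalences of cocycles identify these affine bundles.

A morphism $\Gamma_1\to\Gamma_2$ is a *Morita morphism* if $G_1\to G_2$ is surjective and $H_1\to H_2\times_{G_2}G_1$ is an isomorphism. It induces an isomorphism $\mathfrak f_1\cong\mathfrak f_2$. It also induces a bijection on $H^1(M,-)$: on a good cover one lifts the $G_2$-valued data, and the $H_2$-valued data then lift uniquely. *Morita equivalence* is generated by these morphisms.

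**Lemma 1.** *Every reduced connection lifts to a connective structure.*

*Proof.* We use the rules
$$D_A(ab)=\mathrm{Ad}_b^{-1}D_Aa+D_Ab,\qquad D_{g*A}({}^ga)=g\cdot D_Aa,\qquad A+tD_Aa=t(a)^{-1}*A .$$
Fix an index $\nu$ and a lift $\omega\in\Omega^1(U_\nu,\mathfrak g)$ of $\bar A_\nu$. Over $U_\nu$ put
$$A_i^\nu=g_{\nu i}*\omega,\qquad \varphi^\nu_{ij}=D_{A^\nu_j}a_{\nu ij}.$$
The third rule gives the first equation in (4). By (2),
$$a_{\nu ik}a_{ijk}={}^{u}a_{\nu ij}\;a_{\nu jk},\qquad\text{where } u=g_{\nu k}g_{\nu j}^{-1}.$$
Applying $D_{A_k^\nu}$ gives the second equation. The equations (4) are pointwise affine in $(A,\varphi)$, so $\sum_\nu\chi_\nu(A^\nu,\varphi^\nu)$ is a global solution. ∎

The necessity of the conditions in the next lemma is well known. It is the usual reason for imposing $\mathcal F=0$; see [RSW, §2.6].

**Lemma 2.** *A connective structure has a curving with prescribed fake curvature $\mathcal F_i\in\Omega^2(U_i,\mathfrak g)$ if and only if*
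$$\mathcal F_i\equiv R_i \pmod{t\mathfrak h},\qquad \mathcal F_j=g_{ij}\cdot\mathcal F_i,\qquad \xi_{a_{ijk}}\mathcal F_k=0.\tag{6}$$
*For any curving, $g_{ij}\cdot\mathcal H_i=\mathcal H_j+\mathcal F_j\cdot\varphi_{ij}$.*

*Proof.* The $\mathfrak h\rtimes\mathfrak g$-valued form $(\varphi_{ij},A_j)$ has curvature $(\Phi_{ij},R_j)$. The second equation in (4) says that $a_{ijk}$ gauge transforms $(\varphi_{ik},A_k)$ into $(\varphi_{jk}+g_{jk}\cdot\varphi_{ij},A_k)$. Taking curvatures in (4) therefore gives
$$R_j+t\Phi_{ij}=g_{ij}\cdot R_i,\qquad \mathrm{Ad}_{a_{ijk}}^{-1}\Phi_{ik}+\xi_{a_{ijk}}R_k=\Phi_{jk}+g_{jk}\cdot\Phi_{ij}.$$
For arbitrary forms $B_i$, put $\mathcal F_i=R_i-tB_i$ and $\Delta_{ij}=B_j+\Phi_{ij}-g_{ij}\cdot B_i$. Using (1), we obtain
$$t\Delta_{ij}=g_{ij}\cdot\mathcal F_i-\mathcal F_j,\qquad \mathrm{Ad}_{a_{ijk}}^{-1}\Delta_{ik}+\xi_{a_{ijk}}\mathcal F_k=\Delta_{jk}+g_{jk}\cdot\Delta_{ij}.$$
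Hence $\Delta=0$ implies (6).

Conversely, assume (6) and choose $B_i$ with $tB_i=R_i-\mathcal F_i$. Then $\Delta$ is $\mathfrak a$-valued and $\Delta_{ik}=\Delta_{jk}+g_{jk}\cdot\Delta_{ij}$. The forms $B_j-\sum_i\chi_i\Delta_{ij}$ satisfy (5) and have the same fake curvature.

For the last formula, apply $d+(A_j+t\varphi_{ij})\cdot$ to (5) and use the Bianchi identity $d\Phi_{ij}+(A_j+t\varphi_{ij})\cdot\Phi_{ij}=R_j\cdot\varphi_{ij}$. ∎

**Proposition 3.** *Let $\Gamma_1\to\Gamma$ be a morphism, with component $\psi:H_1\to H$. Put*
$$\mathfrak c=\{X\in\mathfrak g:\ \xi_{\psi(h)}X=0\text{ for all }h\in H_1\}.$$
*Suppose that the morphism is surjective on $\mathfrak f$ and on $H^1(M,-)$ for all $M$, and that $\mathfrak c+t\mathfrak h=\mathfrak g$. Then $\Gamma$ has the lifting property.*

*Proof.* Represent the bundle by the image of a $\Gamma_1$-cocycle. The given reduced connection lifts to one for $\Gamma_1$, since the map of affine bundles is surjective. Lift it to a $\Gamma_1$-connective structure by Lemma 1, and push this forward to $\Gamma$.

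By (1), $G_1$ preserves $\mathfrak c$ and the image of $H_1$ acts trivially on it. The $g_{ij}$ therefore define a vector bundle with fibre $\mathfrak c$. It surjects onto the vector bundle with fibre $\mathfrak f$. The forms $R_i \bmod t\mathfrak h$ define a global 2-form with values in the latter. Lift it to a 2-form $\mathcal F$ with values in the former. Then (6) holds, so there is a curving with fake curvature $\mathcal F$.

Differentiating $\xi_{\psi(h)}X=0$ in $h$ shows that $\mathfrak c$ annihilates $\psi(\mathfrak h_1)$. Thus $\mathcal F_j\cdot\varphi_{ij}=0$, and the curvature is covariant. ∎

## 3. Changing the structure 2-group

**Lemma 4.** *The following morphisms are surjective on $H^1(M,-)$.*

(a) *A morphism $(t^+:H\to G^+)\to(t:H\to G)$ that is the identity on $H$, where $G^+\to G$ is surjective and its kernel $W$ is a vector group.*

(b) *An inclusion $(K\to G)\subset(H\to G)$, where $K$ is a compact $G$-invariant subgroup and $H/K$ is diffeomorphic to $\mathbb R^d$.*

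*Proof.* (a) The group $W$ acts trivially on $H$, so it commutes with $t^+(H)$. On a good cover, lift $g_{ij}$ to $g^+_{ij}$ and define $W$-valued maps $w_{ijk}$ by
$$g^+_{ik}=w_{ijk}\,t^+(a_{ijk})\,g^+_{jk}g^+_{ij}.$$
Conjugation by the $g_{ij}^+$ defines a vector bundle with fibre $W$. Expanding $g^+_{il}$ in two ways and using (2) shows that $w$ is a Čech 2-cocycle with values in this bundle. It is a coboundary, so we can change the lifts to make it trivial.

(b) The subgroup $K$ is normal; put $\bar H=H/K$. The projection $H\to\bar H$ has a smooth section. By (3), it suffices to find maps $e_{ij}:U_{ij}\to\bar H$ with
$$e_{jk}\,{}^{g_{jk}}e_{ij}=e_{ik}\,\bar a_{ijk}.\tag{7}$$
Over $U_\nu$, a solution is $e^\nu_{ij}=\bar a_{\nu ij}$.

Families of maps $f_i:U_i\to\bar H$ act on solutions by $(f\cdot e)_{ij}=f_je_{ij}({}^{g_{ij}}f_i)^{-1}$. Over any open subset of $M$ this action is transitive. Indeed, for two solutions $e,e'$, equation (7) shows that the maps $x\mapsto e'_{ij}\,({}^{g_{ij}}x)\,e_{ij}^{-1}$ are transition functions of a fibre bundle with fibre $\bar H\cong\mathbb R^d$. A section of this bundle is a family $f$ with $e'=f\cdot e$.

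Take a countable cover and closed sets $C_\nu\subset U_\nu$ whose interiors cover $M$. Suppose $e$ is a solution over an open neighbourhood $O$ of $C=C_1\cup\dots\cup C_{\nu-1}$. Write $e=f\cdot e^\nu$ over $O\cap U_\nu$. Choose a function $\chi$ supported in $O$ and equal to $1$ near $C$. Using $\bar H\cong\mathbb R^d$, extend $\chi f_i$ by zero to $U_i\cap U_\nu$. Then $(\chi f)\cdot e^\nu$ is a solution over $U_\nu$ that agrees with $e$ near $C$. Induction gives a global solution. ∎

## 4. Proof of Theorem A

We enlarge $G$ by a vector group, which loses no bundles. We then embed $H$ in a Lie group $L$ on which the enlarged group acts. The Lie algebra of $L$ will supply the subspace $\mathfrak c$ of Proposition 3. Step 1 is what allows $L$ to be finite-dimensional.

### Step 1. Reduction to the nilradical

Let $\mathfrak r$ be the radical of $\mathfrak h$, and let $\mathfrak n$ be its largest nilpotent ideal. Since $\mathfrak a$ is central, $\mathfrak a\subset\mathfrak n$. Define
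$$\mathfrak g_0=\{X\in\mathfrak g:\ \xi_hX\in\mathfrak n\text{ for all }h\in H\}.$$
By (1), this subspace is $G$-invariant and contains $t\mathfrak n$.

**Lemma 5.** $\mathfrak g=\mathfrak g_0+t\mathfrak h$.

*Proof.* We use two standard facts [Bo, Ch. I, §5].

- An element $y\in\mathfrak r$ lies in $\mathfrak n$ if and only if $\mathrm{ad}\,y$ is nilpotent.
- For any Lie algebra $\mathfrak d$, the ideal $[\mathfrak d,\mathfrak d]\cap\operatorname{rad}\mathfrak d$ acts nilpotently in every finite-dimensional representation.

Take $\mathfrak d=\operatorname{Der}\mathfrak h$ and $\mathfrak u=\mathfrak d/([\mathfrak d,\mathfrak d]+\mathrm{ad}\,\mathfrak n)$. The map $\mathrm{ad}:\mathfrak r/\mathfrak n\to\mathfrak u$ is injective. To see this, note that $\mathrm{ad}\,\mathfrak r$ is a solvable ideal of $\mathfrak d$. So if $y\in\mathfrak r$ and $\mathrm{ad}\,y\in[\mathfrak d,\mathfrak d]$, then $\mathrm{ad}\,y$ is nilpotent and $y\in\mathfrak n$.

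The real algebraic group $\operatorname{Aut}\mathfrak h$ has finitely many components, and its identity component acts trivially on $\mathfrak u$. By averaging, the injection has an $\operatorname{Aut}\mathfrak h$-equivariant left inverse $\pi:\mathfrak u\to\mathfrak r/\mathfrak n$.

Let $X\in\mathfrak g$ act on $\mathfrak h$ by the derivation $D$. Derivations of $\mathfrak h/\mathfrak r$ are inner. After changing $X$ by an element of $t\mathfrak h$, we may therefore assume $D\mathfrak h\subset\mathfrak r$. By (1),
$$\mathrm{ad}(\xi_hX)=\mathrm{Ad}_h^{-1}\,D\,\mathrm{Ad}_h-D .$$
The right side maps $\mathfrak h$ into $\mathfrak r$, so $\xi_hX\in\mathfrak r$. Choose $y\in\mathfrak r$ representing $\pi[D]$. Applying $\pi$ gives
$$\xi_hX\equiv\mathrm{Ad}_h^{-1}y-y=\xi_h(ty)\pmod{\mathfrak n}$$
for every $h\in H$. Thus $X-ty\in\mathfrak g_0$. ∎

### Step 2. A vector group extension

Choose a complement $\mathfrak v$ of $t\mathfrak n$ in $\mathfrak g_0$. Put $Q=\mathfrak n\oplus\mathfrak v$ and define $\rho:Q\to\mathfrak g_0$ by $\rho(y,v)=ty+v$. This map is surjective with kernel $\mathfrak a$. Define the Lie group
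$$G^+=\{(g,\phi)\in G\times GL(Q):\ \phi|_{\mathfrak n}=g|_{\mathfrak n},\ \ \rho\phi=g\rho\}.$$

The projection $p:G^+\to G$ is surjective. Given $g$, define $\phi$ on $\mathfrak v$ as any linear lift of $g\rho$. The resulting map is invertible, because it is invertible on $\mathfrak n$ and on $Q/\mathfrak n\cong\mathfrak g_0/t\mathfrak n$. The kernel of $p$ is the vector group $\operatorname{Hom}(Q/\mathfrak n,\mathfrak a)$.

For $h\in H$ set
$$\phi_h=1+\xi_{h^{-1}}\rho,\qquad t^+(h)=(t(h),\phi_h).$$
The map $\phi_h$ takes values in $Q$ by the definition of $\mathfrak g_0$. The four identities (1) say, respectively, that

- $\phi_{hk}=\phi_h\phi_k$;
- $\phi\,\phi_h\,\phi^{-1}=\phi_{{}^gh}$ for $(g,\phi)\in G^+$;
- $\rho\phi_h=t(h)\rho$;
- $\phi_h|_{\mathfrak n}=\mathrm{Ad}_h$.

Hence $\Gamma^+=(t^+:H\to G^+)$ is a crossed module, with $G^+$ acting through $p$. The morphism $\Gamma^+\to\Gamma$ is surjective on $\mathfrak f$, and by Lemma 4(a) it is surjective on bundles.

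This step is suggested by the adjustment axioms [RSW]. We do not need a homomorphic section of $p$, which is what an adjustment would roughly amount to.

### Step 3. A finite-dimensional Lie algebra

Let $\mathfrak m=\mathfrak h\rtimes\mathfrak g$, with the diagonal action of $G$. The map $\tau(y,X)=ty+X$ is a homomorphism $\mathfrak m\to\mathfrak g$. For $z\in\mathfrak m$, $y\in\mathfrak h$ and $h\in H\subset H\rtimes G$,
$$[z,y]=\tau(z)\cdot y,\qquad \mathrm{Ad}_hz=z+\xi_{h^{-1}}\tau(z).\tag{8}$$
The subspace $\bar{\mathfrak n}=\{(-y,ty):y\in\mathfrak n\}$ is an ideal of $\mathfrak m$ isomorphic to $\mathfrak n$. In particular it is nilpotent.

Let $\Sigma$ be the set of linear maps $s:Q\to\mathfrak n\oplus\mathfrak g_0\subset\mathfrak m$ with $s|_{\mathfrak n}=\mathrm{id}$ and $\tau s=\rho$. This is a nonempty affine space over $\operatorname{Hom}(Q/\mathfrak n,\bar{\mathfrak n})$. The polynomial maps $\Sigma\to\mathfrak m$ form a Lie algebra under the pointwise bracket. The group $G^+$ acts on it by automorphisms:
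$$\big((g,\phi)f\big)(s)=g\cdot f(g^{-1}s\phi).$$
For $q\in Q$ put $\hat q(s)=s(q)$, so that $(g,\phi)\hat q=\widehat{\phi q}$. Let $\mathfrak l$ be the subalgebra generated by the maps $\hat q$ and the constant maps with values in $\mathfrak h$. It is $G^+$-invariant.

**Lemma 6.** *The Lie algebra $\mathfrak l$ is finite-dimensional. There is a surjective $G^+$-equivariant homomorphism $\rho:\mathfrak l\to\mathfrak g$ extending $t$, and*
$$[f,y]=\rho(f)\cdot y,\qquad t^+(h)f=f+\xi_{h^{-1}}\rho(f)$$
*for $f\in\mathfrak l$, $y\in\mathfrak h$ and $h\in H$.*

*Proof.* Put $\mathfrak m_0=\mathfrak m$, $\mathfrak m_1=\bar{\mathfrak n}$, and $\mathfrak m_{k+1}=[\bar{\mathfrak n},\mathfrak m_k]$ for $k\ge1$. Then $[\mathfrak m_j,\mathfrak m_k]\subset\mathfrak m_{j+k}$, and $\mathfrak m_k=0$ for large $k$. Choose an origin in $\Sigma$. The polynomial maps whose degree $k$ part takes values in $\mathfrak m_k$, for every $k$, form a finite-dimensional Lie algebra. It contains all generators of $\mathfrak l$.

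The function $\tau\circ f$ is constant for each generator, hence for every $f\in\mathfrak l$. Let $\rho(f)$ be its value. The image of $\rho$ contains $\mathfrak g_0+t\mathfrak h$, which is $\mathfrak g$ by Lemma 5.

The bracket formula follows from (8). Also by (8), the action of $t^+(h)$ agrees with the pointwise automorphism $\mathrm{Ad}_h$ on the generators. The two therefore agree on $\mathfrak l$, which gives the last formula. ∎

### Step 4. Integration

Let $\tilde L$ be the simply connected group with Lie algebra $\mathfrak l$. Integrate $\rho$ and the action of $G^+$, and let $\tilde L$ act on $H$ through $\rho$. The ideal $\mathfrak h$ integrates to a closed, simply connected, normal subgroup $\tilde H\subset\tilde L$. Let $\epsilon:\tilde H\to H$ integrate the identity of $\mathfrak h$.

The set $\{(\epsilon(x)^{-1},x):x\in\tilde H\}$ is a closed, normal, $G^+$-invariant subgroup of $H\rtimes\tilde L$. Let $L$ be the quotient. Its Lie algebra is $\mathfrak l$, and it contains $H$ as a closed normal subgroup. The homomorphism $\rho:L\to G$, $[h,x]\mapsto t(h)\rho(x)$, is $G^+$-equivariant, extends $t$, and satisfies
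$$xhx^{-1}={}^{\rho(x)}h\qquad(x\in L,\ h\in H).$$

It follows that conjugation by $h\in H$ acts on $\mathfrak l$ by $f\mapsto f+\xi_{h^{-1}}\rho(f)$. By Lemma 6, it agrees with the action of $t^+(h)$ on the identity component of $L$. The two also agree on $H$. These subgroups generate $L$, so
$$t^+(h)\text{ acts on }L\text{ as conjugation by }h.\tag{9}$$

### Step 5. The new presentation

Put $E=L\rtimes G^+$, and define the surjective homomorphism $r:E\to G$ by $r(x,\gamma)=\rho(x)p(\gamma)$. Then $H$ is closed and normal in $E$, and $ehe^{-1}={}^{r(e)}h$. In particular $H'=\ker r$ commutes with $H$.

With the conjugation actions, we obtain crossed modules
$$\Gamma'=(H'\to E/H),\qquad \Gamma''=\big(H\times H'\to E,\ (h,h')\mapsto hh'\big).$$
The two projections
$$\Gamma\longleftarrow\Gamma''\longrightarrow\Gamma'$$
are Morita morphisms. This is a butterfly in the sense of [AN].

For $h\in H$ put $\psi(h)=h^{-1}t^+(h)\in H'$. By (9), $\psi(h)$ centralizes $L$. Hence
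$$\psi(h)\psi(k)=k^{-1}\psi(h)\,t^+(k)=\psi(hk).$$
The map $\psi$ is also $G^+$-equivariant. So $h\mapsto(h,\psi(h))$ and the inclusion $G^+\subset E$ define a morphism $\Gamma^+\to\Gamma''$ lifting $\Gamma^+\to\Gamma$. By Step 2, the composite $\Gamma^+\to\Gamma'$ is surjective on $\mathfrak f$ and on bundles.

We apply Proposition 3 to this composite. Since $L$ centralizes $\psi(H)$, the subspace $\mathfrak c\subset\operatorname{Lie}(E/H)$ contains $\mathfrak l/\mathfrak h$. Since $\rho:\mathfrak l\to\mathfrak g$ is surjective, $\operatorname{Lie}(E)=\mathfrak l+\mathfrak h'$. Thus $\mathfrak c$ and the image of $\mathfrak h'$ span $\operatorname{Lie}(E/H)$. Therefore $\Gamma'$ has the lifting property. ∎

## 5. Proof of Theorem B

**(i)** Let $K$ be a maximal compact subgroup of $H$. We use the structure theorem for Lie groups with finitely many components [Ho, Ch. XV]. It says that all such subgroups are conjugate, and that $H/K$ is $K$-equivariantly diffeomorphic to a linear representation of $K$.

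Let $G_1\subset G$ be the stabilizer of $K$, and put $N=t^{-1}(G_1)=N_H(K)$. By conjugacy, the homomorphism $H\rtimes G_1\to G$, $(h,g)\mapsto t(h)g$, is surjective. Hence $\mathfrak g=t\mathfrak h+\mathfrak g_1$. On a good cover we can also use (3) to make every $g_{ij}$ take values in $G_1$. Every $a_{ijk}$ then takes values in $N$.

The quotient $N/K$ is the fixed set of $K$ in $H/K$, so it is diffeomorphic to a vector space. By Lemma 4(b), every $\Gamma$-bundle comes from $(K\to G_1)$.

For $X\in\mathfrak g$, put $y=\int_K\xi_kX\,dk$, using normalized Haar measure. By (1), $y=\mathrm{Ad}_k^{-1}y+\xi_kX$ for every $k\in K$. This says $\xi_k(X+ty)=0$. Thus $\mathfrak c+t\mathfrak h=\mathfrak g$, and Proposition 3 applies.

**(ii)** Here $K$ is compact, simple and simply connected, $G$ is the group of smooth paths $[0,1]\to K$ starting at $1$, and $H$ is a central extension of the based loop group. The infinitesimal action is
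$$X\cdot(y,z)=\Big([X,y],\ \lambda\int_0^1\langle X,y'\rangle\Big)$$
for a constant $\lambda$ [BCSS]. The proofs in §2 apply unchanged, because $\mathfrak f=\mathfrak k$ is finite-dimensional and $\mathfrak h\to t\mathfrak h$ has a continuous linear section.

Let $G_1$ consist of the paths that are constant on $[\frac12,1]$. The group $H_1=t^{-1}(G_1)$ is connected. Choose a smooth map $\beta:[0,1]\to[0,1]$ with $\beta(0)=0$ and $\beta=1$ on $[\frac12,1]$. On a good cover, the loop-valued maps $(g_{ij}\circ\beta)g_{ij}^{-1}$ lift to $H$. By (3), every bundle comes from $(H_1\to G_1)$.

A path $X$ vanishing on $[0,\frac12]$ annihilates $\mathfrak h_1$, so it lies in $\mathfrak c$. These paths surject onto $\mathfrak f$, and so does $\mathfrak g_1$. Proposition 3 applies.

**(iii)** Normalize the cocycle so that $a_{ijk}=1$ whenever two indices agree [W1, §2.2]. Triangulate $M$ so finely that every closed dual cell lies in some $U_i$. The points lying in at least three top-dimensional dual cells form a closed polyhedron $Z$ of dimension at most one.

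Some neighbourhood of $Z$ has a refining cover without triple overlaps, and there the cocycle is an ordinary $G$-bundle. Shrink this neighbourhood so that it deformation retracts onto the graph $Z$. The $G$-bundle then has a flat connection. Hence there is a reduced connection on $M$ whose curvature $\bar F$ vanishes on an open neighbourhood $O$ of $Z$. Lift it by Lemma 1.

Now cover $M$ by neighbourhoods of the top-dimensional dual cells. Take them so thin that the closure $Z'$ of the union of all triple overlaps lies in $O$. On $M\setminus Z'$ we have $a=1$, so the $g_{ij}$ define a vector bundle with fibre $\mathfrak g$. Lift $\bar F$ to it using a linear splitting. The lift vanishes on $O\setminus Z'$, so it extends by zero over $Z'$. It satisfies (6), and Lemma 2 gives a connection. ∎

## 6. Proof of Theorem C

Let $J:\Lambda\times\Lambda\to\Pi$ be a bilinear map of lattices. Put $V=\Lambda\otimes\mathbb R$ and $T=(\Pi\otimes\mathbb R)/\Pi$. Define
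$$\mathcal T_J=(\Lambda\times T\to V),\qquad t(m,z)=m,\qquad {}^x(m,z)=(m,\,z+J(x,m)).$$
Categorical tori are the case $\Pi=\mathbb Z$.

Write $a_{ijk}=(m_{ijk},z_{ijk})$. The class $c=[m]\in H^2(M;\Lambda)$ is the Chern class of the underlying $V/\Lambda$-bundle, up to a universal sign that we suppress.

**Lemma 7.** *A class $c$ comes from a $\mathcal T_J$-bundle if and only if $J(c\cup c)=0$ in $H^4(M;\Pi)$. Such a bundle admits a connection if and only if $c$ has a Čech representative $m$ and a de Rham representative $F\in\Omega^2(M,V)$ with*
$$J(F,m_{ijk})=0\quad\text{on every }U_{ijk}.\tag{10}$$

*Proof.* Given $m$, choose $V$-valued functions with $g_{ik}=m_{ijk}+g_{jk}+g_{ij}$. The remaining condition in (2) is $(\delta z)_{ijkl}=J(g_{kl},m_{ijk})$. Under $H^3(M,\underline T)\cong H^4(M;\Pi)$, the class of the right side is $\pm J(c\cup c)$. This proves the first claim.

Here $t\mathfrak h=0$ and $\xi_{(m,z)}x=J(x,m)$. The fake curvature is the global form $F=dA_i$, which represents $c$. Every de Rham representative occurs, by Lemma 1. Every Čech representative occurs after refinement, by (3). The second claim now follows from Lemma 2. ∎

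Recall that the real class of a Čech cocycle $m$ is represented, up to sign, by
$$F_m=\sum_{i,j,k}m_{ijk}\,\chi_i\,d\chi_j\wedge d\chi_k .$$

**Proof of C(i).** Take $\Lambda=\Pi=\mathbb Z[\mathrm i]$ and $J(x,m)=\bar xm$. Let $x_1,x_2$ be the standard generators of $H^2(S^2\times S^2;\mathbb Z)$, and put $c=x_1+\mathrm ix_2$. Then $J(c\cup c)=x_1^2+x_2^2=0$, so $c$ comes from a bundle.

Suppose it has a connection. Since $\mathbb C$ has no zero divisors, (10) forces $F=0$ wherever some $m_{ijk}$ is nonzero. Hence $\operatorname{Re}F\wedge\operatorname{Im}F_m=0$. This gives $x_1x_2=0$ in real cohomology, which is false. ∎

**Proof of C(ii).** Let $T^2=\mathbb R^2/\mathbb Z^2$. Take $\Gamma=(\mathbb Z\times T^2\to T^2)$ with trivial $t$ and action ${}^x(m,z)=(m,z+mx)$.

Let $x_1,x_2,y$ be the standard generators of $H^2((S^2)^3;\mathbb Z)$. Let $M\to(S^2)^3$ be the $SU(2)\times SU(2)$-bundle with Euler classes $x_1y$ and $x_2y$, pulled back from two copies of the Hopf bundle over $S^4$.

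Apply Lemma 7 with $\Lambda=\mathbb Z^2\oplus\mathbb Z$, $\Pi=\mathbb Z^2$, $J((x,s),(m',m))=mx$ and $c=(x_1,x_2,y)$. Push the resulting bundle forward along the projection $\mathcal T_J\to\Gamma$. We obtain a $\Gamma$-bundle on $M$ whose $T^2$-bundle has Chern class $(x_1,x_2)$ and whose $\mathbb Z$-valued cocycle $m$ represents $y$.

A connection would have fake curvature $F=(F_1,F_2)$ with $m_{ijk}F=0$, by Lemma 2. Then $F_1\wedge F_m=F_m\wedge F_2=0$, so the Massey product $\langle x_1,y,x_2\rangle$ contains zero.

On the other hand, $M$ has the real model
$$H^*((S^2)^3)\otimes\textstyle\bigwedge(u_1,u_2),\qquad du_i=x_iy .$$
Here $H^3=0$, so the Massey product has no indeterminacy. It is represented by $\pm(x_2u_1-x_1u_2)$. This is not exact, because every element of degree 4 is closed. This is a contradiction. ∎

## 7. Proof of Theorem D

Now let $\Pi=\mathbb Z$, $n=\dim V$ and $q(x)=J(x,x)$. For a subspace $W\subset V$ put
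$$W^\perp=\{x:J(x,W)=0\},\qquad I_W=W\cap W^\perp .$$

**Lemma 8.** *Suppose a $\mathcal T_J$-bundle with class $c$ admits a connection. Then $M$ has an open cover $\{O_W\}$, indexed by rational subspaces of $V$, such that:*

1. *$O_W$ meets $O_{W'}$ only if $W$ and $W'$ are nested;*
2. *the real class $c|_{O_W}$ has coefficients in $I_W$.*

*Proof.* Take $m$ and $F$ satisfying (10) on a locally finite good cover. For a finite nonempty index set $\sigma$ with $\bigcap_{i\in\sigma}U_i\ne\emptyset$, put
$$W_\sigma=\operatorname{span}\{m_{ijk}:i,j,k\in\sigma\},\qquad O_\sigma=\Big\{\min_{i\in\sigma}\chi_i>\max_{j\notin\sigma}\chi_j\Big\},$$
where an empty maximum is $0$. The open sets $O_\sigma\subset\bigcap_{i\in\sigma}U_i$ cover $M$. Two of them meet only if their index sets are nested. Let $O_W$ be the union of the $O_\sigma$ with $W_\sigma=W$. This gives property 1.

On $O_W$, the form $F$ takes values in $W^\perp$, by (10). Choose an index in each $\sigma$, and restrict $m$ accordingly to the cover of $O_W$ by the $O_\sigma$. The restricted cocycle takes values in $W$. So $c|_{O_W}$ has coefficients in both subspaces. ∎

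**Example.** Suppose $q$ is definite, so that every $I_W$ is zero. Grouping the $O_W$ by $\dim W$ covers $M$ by $n+1$ open sets on which the real class $c$ vanishes. Hence every product of $n+1$ components of $c$ vanishes in real cohomology.

Now let $K$ be compact, simple and simply connected, of rank $n\ge2$ and with maximal torus $V/\Lambda$. Let $q$ be its basic quadratic form. The Chern class of $K$ over its flag manifold satisfies $q(c)=0$. It generates the real cohomology of that manifold, whose dimension exceeds $2n$. So the corresponding $\mathcal T_J$-bundles admit no connection.

### Necessity

Assume $J\ne0$ and that all $\mathcal T_J$-bundles admit connections. Let $\mathcal B$ be the homotopy fibre of $q:K(\Lambda,2)\to K(\mathbb Z,4)$ if $q\neq0$, and let $\mathcal B=K(\Lambda,2)$ if $q=0$. In both cases
$$H^*(\mathcal B;\mathbb R)=S/(q),\qquad S=\operatorname{Sym}V^*,$$
with $V^*$ in degree two.

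Choose a closed manifold $M$ and a map $M\to\mathcal B$ that is an isomorphism on cohomology through degree $2n+2$. For example, take the boundary of a regular neighbourhood of a large finite skeleton in a high-dimensional Euclidean space. The pulled-back class $c$ comes from a bundle, which has a connection by assumption. Let $F$ be its fake curvature.

Lemma 8 gives a finite cover $O_1,\dots,O_N$ belonging to distinct subspaces $W_1,\dots,W_N$. At most $n+1$ of these sets have a common point.

**Claim.** *If each $\ell_i\in V^*$ vanishes on $I_{W_i}$, then $q$ divides $\ell_1\cdots\ell_N$.*

*Proof.* The form $F$ makes the Čech–de Rham complex $\mathcal D$ of this cover a differential graded $S$-module. Let $\mathcal A=S\otimes\bigwedge(u)$ with $du=q$ if $q\ne0$, and let $\mathcal A=S$ otherwise. Sending $u$ to a primitive of $q(F)$ gives a map $\mathcal A\to\mathcal D$. It is an isomorphism on cohomology through degree $2n+2$.

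For $\sigma\subset\{1,\dots,N\}$ put
$$C_\sigma=S\otimes\textstyle\bigwedge(e_i:i\in\sigma),\qquad \deg e_i=1,\quad de_i=\ell_i .$$
Let $C$ be the total Čech complex of the $C_\sigma$ over the nerve of the cover, with inclusions as restriction maps. Let $\mathbf 1\in C^0$ be the cocycle equal to $1$ at every vertex. Choose primitives $\eta_i$ of $\ell_i(F)$ on $O_i$. Then $e_i\mapsto\eta_i$ defines an $S$-linear chain map $C\to\mathcal D$ that sends $\mathbf 1$ to $1$.

The module $C$ has a finite $S$-basis in degrees at most $n+(n+1)$. Order this basis by decreasing Čech degree, and then by increasing exterior degree. The differential of each basis element then involves only earlier ones.

The cone of $\mathcal A\to\mathcal D$ has no cohomology in degrees at most $2n+1$. We can therefore construct a null-homotopy of the map from $C$ to this cone, one basis element at a time. So $C\to\mathcal D$ lifts up to homotopy to an $S$-linear chain map $C\to\mathcal A$. The lift sends $\mathbf 1$ to $1$.

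It remains to show that $\ell_1\cdots\ell_N\mathbf 1$ is exact in $C$. The augmented Čech complex over *all* subsets $\sigma$ is the tensor product over $S$ of the two-term complexes $S\to C_{\{i\}}$. The $i$-th factor contains a cocycle $(\ell_i,\pm e_i)$. The product of these cocycles has component $\ell_1\cdots\ell_N$ at $\sigma=\emptyset$. Its other components give a primitive of $\pm\ell_1\cdots\ell_N\mathbf 1$, which we restrict to the nerve. Thus $\ell_1\cdots\ell_N=0$ in $H^*(\mathcal A)=S/(q)$. ∎

Since $J\ne0$, each $I_{W_i}$ is a proper rational subspace. So all $\ell_i$ can be chosen rational and nonzero. By the claim, $q=ll'$ for nonzero rational linear forms $l,l'$.

Unless $I_{W_i}$ equals $\ker l$ or $\ker l'$, we can choose $\ell_i$ proportional to neither $l$ nor $l'$. Apply the claim again with these choices. Unique factorization gives indices $i\ne j$ with
$$I_{W_i}=\ker l,\qquad I_{W_j}=\ker l' .$$
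There are two cases.

- Suppose $l$ and $l'$ are independent. The form $J$ vanishes on $\ker l\times\ker l$ and on $\ker l'\times\ker l'$. So it is a linear combination of $l\otimes l'$ and $l'\otimes l$. The coefficients sum to $1$ because $q=ll'$.
- Suppose they are proportional. Then $W_i$ and $W_j$ are distinct subspaces containing the hyperplane $\ker l$, so one of them is $V$. Thus $V^\perp=\ker l$. Together with $q=ll'$, this gives $J=l\otimes l'$.

This proves necessity.

### Sufficiency

The case $J=0$ is immediate from Lemma 7. Otherwise, split off the direct summand $\Lambda\cap\ker l\cap\ker l'$, which does not affect (10). We may then assume that $n=1$, or that $n=2$ and $l,l'$ are independent.

- If $n=1$, put $\Lambda_1=0$ and $V_1=V$.
- If $n=2$, put $\Lambda_1=\Lambda\cap\ker l$, $\Lambda_2=\Lambda\cap\ker l'$ and $V_i=\Lambda_i\otimes\mathbb R$.

In both cases $V=\bigoplus V_i$ and $J(V_i,\Lambda_i)=0$.

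Let $\mathcal B'$ be the homotopy fibre of $q:K(\Lambda,2)\to K(\mathbb Q,4)$. It is simply connected, has the mod $p$ homology of $K(\Lambda,2)$ for every prime $p$, and has rational cohomology $\operatorname{Sym}(V_{\mathbb Q}^*)/(q)$. The class $c$ of any bundle lifts to a map $M\to\mathcal B'$. We decompose $\mathcal B'$ in the manner of Ganea's fibre–cofibre construction.

Put $X_\Lambda=K(\Lambda\otimes\mathbb Q/\mathbb Z,1)$. This space is rationally acyclic, and the Bockstein map $X_\Lambda\to K(\Lambda,2)$ is a mod $p$ homology isomorphism. If $n=1$, let $Y$ be the mapping cone of the fibre inclusion $K(\mathbb Q,1)\to X_{\mathbb Z}$. If $n=2$, let $Y$ be the homotopy colimit of
$$K(\Lambda_1,2)\leftarrow X_{\Lambda_1}\to X_\Lambda\leftarrow X_{\Lambda_2}\to K(\Lambda_2,2).$$

In both cases $Y$ is simply connected, by van Kampen's theorem. The natural map $Y\to K(\Lambda,2)$ is a mod $p$ homology isomorphism, by Mayer–Vietoris. It also identifies $H^*(Y;\mathbb Q)$ with $\operatorname{Sym}(V^*_{\mathbb Q})/(q)$. For $n=2$ this is again Mayer–Vietoris. For $n=1$, the space $Y$ is rationally a 2-sphere with $H_2(Y;\mathbb Z)=\mathbb Z$, and the map on $H_2$ is an isomorphism modulo every prime.

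So the map lifts to $Y\to\mathcal B'$, and the lift is an isomorphism on rational and mod $p$ homology. It is therefore a weak equivalence, and $c$ factors through a map $M\to Y$.

Pull back disjoint collar neighbourhoods of the ends $K(\Lambda_i,2)\subset Y$, and also the complements of these ends. For $n=1$ the end is the cone point. We obtain pairwise disjoint open sets $P_i\subset M$, and open sets $P_i'$ with $P_i\cup P_i'=M$, such that:

- $c|_{P_i}$ comes from $H^2(P_i;\Lambda_i)$;
- the $V_i$-component of the real class $c$ vanishes on $P_i'$.

Represent that component by a closed $V_i$-valued form $F_i$ with support in $P_i$, and put $F=\sum F_i$. Triangulate $M$ so finely that the closed simplices meeting $\operatorname{supp}F_i$ generate a subcomplex contained in $P_i$. These subcomplexes are disjoint. Hence $c$ has a simplicial representative $m$ that takes values in $\Lambda_i$ on the $i$-th one.

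Regard $m$ as a Čech cocycle for the cover by open stars. Since $J(V_i,\Lambda_i)=0$, condition (10) holds, and Lemma 7 gives a connection.

Finally, $\mathrm{TD}_n$ is the categorical torus with $\Lambda=\mathbb Z^n\oplus\mathbb Z^n$ and $J((x,\hat x),(m,\hat m))=\hat x\cdot m$. This has the stated form for $n=1$. For $n\ge2$, its quadratic form has rank $2n\ge4$ and is not a product of two linear forms. ∎
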